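\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\Cr}{\mathbf{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Categorifications of the Young lattice]
{Semisimple towers of algebras and categorifications of the Young lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tower of algebras whose Grothendieck groups are dual Hopf algebras produces a pair of dual
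graded graphs. We classify all such towers of semisimple algebras up to isomorphism. Each is
a twisted product of towers of three kinds: Hecke algebras, linearized crystals, and a signed
version of crystals which differs from the ordinary one from degree six on. The same method
classifies all semisimple monoidal categories with the fusion rules of $\SL_N$. This removes
the rigidity hypothesis from the theorem of Kazhdan and Wenzl: for every $N \geq 3$, exactly
$N$ of these categories are not rigid.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The identity $\sum_{\lambda \vdash n} f_\lambda^2 = n!$ can be read at three levels. At the
level of graphs, it counts walks in the Young lattice and follows from the self-duality of
this graph~\cite{Sta88,Fom94}. At the level of rings, this self-duality comes from the Hopf
algebra $\Lambda$ of symmetric functions. At the level of categories, $\Lambda$ is the
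Grothendieck ring of the tower of the symmetric group algebras, and $n!$ is a dimension.

Many dual graded graphs have been built by going down these levels, or from other algebraic
structures. Giraudo~\cite{Gir21}, whose work is our starting point, builds them from operads.
We study the inverse problem: \emph{which structures lie above a given graph?} Thibon proposed
to classify the Hopf algebras coming from towers of algebras. Bergeron, Lam, and
Li~\cite{BLL12} used graph duality to prove that these towers satisfy $\dim A_n = r^n n!$, and
asked for a classification of the towers themselves. For $r = 1$, the strong form of their
conjecture predicts that only Hecke algebras occur. For semisimple towers, the Hopf algebra is
known by a theorem of Zelevinsky~\cite{Zel81}, and so is each algebra $A_n$. What remains to
be found is the way these algebras are embedded in one another.

We solve this problem for all semisimple towers and all $r$. The results are as follows.
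\begin{enumerate}
\item The towers categorifying the Littlewood--Richardson rule are the semisimple Hecke
towers $\He(q)$ and exactly two others, $\Cr^+$ and $\Cr^-$ (Theorem~\ref{thm:young}). The
first comes from crystals, and the second is a twist of it. In the semisimple case, these two
are therefore the only exceptions to the conjecture.
\item Every semisimple Hopf tower is a twisted product of these towers, and we give a
complete set of invariants (Theorems~\ref{thm:products} and~\ref{thm:hopf}). In particular,
such a tower is determined by its part of degree at most $6$.
\item The semisimple monoidal categories with the fusion rules of $\SL_N$ are the twists of
the representation categories of quantum groups, together with exactly $N$ nonrigid
categories if $N \geq 3$, and exactly one if $N = 2$ (Theorem~\ref{thm:sl}).
\end{enumerate}

The closest earlier result is the theorem of Kazhdan and Wenzl~\cite{KW93}, which classifies
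the categories of~(3) under the assumption that they are rigid. We borrow two ideas from them:
finding a Hecke algebra in degree three, and recovering the category from its tower and one
more scalar. Crystals form a monoidal category~\cite{HK06} which is not rigid. This
phenomenon, and the case $N = 2$, were studied by Etingof and Penneys~\cite{EP24} (see
also~\cite{AS25}), and we claim no novelty for $N = 2$. Our main contribution is the analysis,
for all $N$, of the case where the Hecke algebra degenerates and no longer generates the
tower. It may be compared with the local characterizations of dual equivalence graphs by
Assaf~\cite{Ass15} and Roberts~\cite{Rob14}, where size six also plays a special role. In our
setting no graph is given in advance. It has to be extracted from linear data, and its edges
carry scalars, one sign among which cannot be removed.

The text has four sections. Section~\ref{sec:prelim} introduces towers, categorifications,
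and modules spanned by paths in the Young lattice. Section~\ref{sec:young} classifies the
towers above this lattice. Section~\ref{sec:hopf} treats arbitrary semisimple Hopf towers, and
Section~\ref{sec:sl} treats $\SL_N$.

\subsubsection*{General notations and conventions}
The field $\K$ is algebraically closed of characteristic zero. We set
$[m]_q := 1 + q + \dots + q^{m-1}$. The content of the box in row $i$ and column $j$ of a
Young diagram is $j - i$. The Littlewood--Richardson coefficients are denoted by
$c^\lambda_{\mu\nu}$. Standard facts on symmetric functions are taken from~\cite{Mac95}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Towers, categories, and paths} \label{sec:prelim}
We first define the objects to be classified. We then describe their modules by paths.

\subsection{Towers and categorifications}

\subsubsection{Categorifications}
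Let $R$ be a ring with a distinguished basis containing its unit. A \emph{categorification}
of $R$ is a $\K$-linear semisimple monoidal category with finite-dimensional morphism spaces,
together with a labeling of its simple objects by the basis of $R$, such that tensor products
decompose according to the product of $R$. Neither duals nor a braiding are assumed. Two
categorifications are \emph{equivalent} if there is a linear monoidal equivalence between them
which preserves the labels. By the theorem of Mac Lane, we may assume that a given
categorification is strict~\cite{EGNO15}. We write $X^n$ for $X^{\otimes n}$.

\subsubsection{Towers}
A \emph{tower} is a sequence $A = (A_n)_{n \geq 0}$ of finite-dimensional algebras with
$A_0 = \K$, together with injective unital algebra morphisms $A_m \otimes A_n \to A_{m+n}$
forming an associative product. This product is denoted by $\otimes$. An isomorphism of towers
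is a sequence of algebra isomorphisms commuting with it.

A tower is the same thing as a strict monoidal category with objects $X^n$, such that
$\End(X^n) = A_n$ and $\Hom(X^m, X^n) = 0$ for $m \neq n$. When all the $A_n$ are semisimple,
adding direct sums and images of idempotents gives a semisimple monoidal category, the
\emph{category of $A$}. It is the category of right modules over the $A_n$, with induction as
tensor product.

\subsubsection{Hopf towers} \label{subsubsec:zelevinsky}
A semisimple tower is a \emph{Hopf tower} if induction and restriction turn its Grothendieck
group into a bialgebra. By Frobenius reciprocity, this bialgebra is positive and
self-adjoint. Zelevinsky~\cite[Chapter~I]{Zel81} proved that such a bialgebra is isomorphic,
with its basis, to a tensor product $\Lambda^{\otimes I}$ with the basis of products of Schur
functions. Here $I$ is the set of primitive basis elements, and the identification of each
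factor is unique up to conjugating all partitions.

A nonzero module over a tower has nonzero restrictions. Hence $I$ is the set of simple
$A_1$-modules. The branching graph of the tower is thus a weighted product of Young lattices.

\subsubsection{Young towers}
For $N \in \{2, 3, \dots, \infty\}$, let $\Lambda_N$ be the ring of symmetric functions in
$N$ variables. Its basis consists of the Schur functions indexed by the partitions with at
most $N$ rows, and $\Lambda_\infty = \Lambda$. In a categorification of $\Lambda_N$, we denote
the simple objects by $L_\lambda$ and set $X := L_1$. The algebras $A_n := \End(X^n)$, with
their blocks labeled by partitions, form a \emph{Young tower of height $N$}.

Isomorphisms of Young towers are required to preserve labels. Each $L_\lambda$ is a summand of
exactly one $X^n$. Therefore, two categorifications of $\Lambda_N$ are equivalent if and only
if their Young towers are isomorphic.

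\subsection{Path modules}
Until the end of Section~\ref{sec:young}, $A$ is a Young tower of height $N$, and all paths
stay among the partitions with at most $N$ rows.

\subsubsection{Paths}
We identify a box which can be added to or removed from a given partition with its content.
A path from $\kappa$ to $\lambda$ in the Young lattice is written as the word
$T = c_1 \dots c_k$ of the boxes successively added. We use three elementary facts.
\begin{itemize}
\item The addable and the removable boxes of a partition alternate when they are listed by
content. In particular, a removable box lies strictly between any two addable boxes, and an
addable box lies strictly between any two removable ones.
\item Any three consecutive letters of a path are distinct.
\item Exchanging two consecutive letters which differ by at least $2$ gives another path.
\end{itemize}

\subsubsection{Modules}
For $\kappa \subseteq \lambda$ with $|\lambda/\kappa| = k$, let
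$V_{\lambda/\kappa} := \Hom(L_\lambda, L_\kappa \otimes X^k)$ and
$V_\lambda := V_{\lambda/\emptyset}$. These spaces are $A_k$-modules, and
\begin{equation} \label{equ:skew}
    A_k = \prod_{|\nu| = k} \End(V_\nu),
    \qquad
    V_{\lambda/\kappa} \simeq \bigoplus_\nu V_\nu^{\oplus c^\lambda_{\kappa\nu}}.
\end{equation}
Likewise, the restriction of $V_\lambda$ to $A_m \otimes A_n$ contains $V_\mu \otimes V_\nu$
with multiplicity $c^\lambda_{\mu\nu}$.

For each edge $\mu \subset \lambda$ of the Young lattice, choose a nonzero morphism
$\iota_{\lambda,\mu} : L_\lambda \to L_\mu \otimes X$. It is unique up to a scalar. Composing
these morphisms along a path $T$ from $\kappa$ to $\lambda$ gives a vector
$v_T \in V_{\lambda/\kappa}$. By the Pieri rule, these vectors form a basis. If
$T = T'T''T'''$, then
$v_T = (v_{T'} \otimes \id)(v_{T''} \otimes \id) v_{T'''}$. This gives the following
\emph{locality} property. An element of $A_j$, placed at the positions of a factor $T''$ of
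length $j$, modifies only this factor. It does so with the same coefficients as in the module
spanned by the paths having the same ends as $T''$.

\subsubsection{The parameter}
Let $e \in A_2$ be the projection onto $L_2$, and let $e_i \in A_n$ be its copy at positions
$i$ and $i+1$. Both $e_1$ and $e_2$ act as $1$ on $V_3$, as $0$ on $V_{111}$, and with rank
one on $V_{21}$. The \emph{parameter} of $A$ is
\begin{equation}
    \tau := \tr\left(e_1 e_2 \mid V_{21}\right).
\end{equation}
By checking on each simple $A_3$-module, we obtain
\begin{equation} \label{equ:hecke}
    e_1 e_2 e_1 - \tau e_1 = e_2 e_1 e_2 - \tau e_2.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of Young towers} \label{sec:young}
The cases $\tau \neq 0$ and $\tau = 0$ require different methods. We treat them in turn, and
then construct the towers of parameter zero.

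\subsection{Hecke towers}
Call $q \in \K^\times$ \emph{admissible} if $[m]_q \neq 0$ for all $m \geq 1$. The Hecke
algebra $H_n(q)$ is generated by $T_1, \dots, T_{n-1}$, subject to the braid relations and to
$(T_i - q)(T_i + 1) = 0$. For admissible $q$ it is semisimple. Its simple modules $S^\lambda$
are indexed by partitions, $T_i$ acts as $q$ on $S^{(n)}$, and restriction to
$H_m(q) \otimes H_n(q)$ obeys the Littlewood--Richardson rule~\cite{GP00}.

Removing the blocks with more than $N$ rows gives a Young tower $\He_N(q)$. In this tower
$T_i = (q+1) e_i - 1$, and the braid relation is equivalent to~\eqref{equ:hecke} with
\begin{equation} \label{equ:tau}
    \tau = \frac{q}{(1+q)^2}.
\end{equation}

\begin{Proposition} \label{prop:hecke}
If $\tau \neq 0$, then any solution $q$ of~\eqref{equ:tau} is admissible, and
$A \simeq \He_N(q)$. Moreover, $A$ has no automorphism other than the identity.
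\end{Proposition}
\begin{proof}
Such a solution exists and differs from $0$ and $-1$. We first obtain the classical recurrence
of Jones and Wenzl~\cite{Wen87}. Let $f := 1 - e$, so that $f_1 f_2$ has trace $\tau$ on
$V_{21}$ and vanishes on $V_3$. Write $+$ for a step in the first row and $-$ for a step in
the second row. Let $u_m$ be the diagonal coefficient of $f$ on the path $+-$ starting at the
partition $(m)$. We have $u_0 = 1$. For $m \geq 1$, the trace of $f$ on $V_{(m+1,1)/(m)}$ is
$1$, so its diagonal coefficient on $-+$ is $1 - u_m$.

The module $V_{(m+2,1)/(m)}$ is isomorphic to $V_{21}$ or to $V_{21} \oplus V_3$. By
locality, only diagonal coefficients of $f_1$ and $f_2$ contribute to the trace of $f_1 f_2$
on it. Since $f$ vanishes on $++$, only the path $+-+$ contributes. Hence
\begin{equation}
    u_m (1 - u_{m+1}) = \tau.
\end{equation}
In particular, no $u_m$ is zero. By induction, we obtain
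$u_m = [m+2]_q / ([2]_q [m+1]_q)$ and $[m+2]_q \neq 0$. Thus $q$ is admissible.

By~\eqref{equ:hecke}, there are morphisms $H_n(q) \to A_n$ compatible with the products of
the towers. Let us show by induction on $n = |\lambda|$ that $V_\lambda \simeq S^\lambda$.
This is clear for $n \leq 2$. For $n \geq 3$, let $\chi \in \Lambda$ be the class of the
$H_n(q)$-module $V_\lambda$. By induction, $V_\lambda$ and $S^\lambda$ have the same
restriction to $H_m(q) \otimes H_{n-m}(q)$ for $0 < m < n$. Therefore $\chi - s_\lambda$ is
primitive, so that
\begin{equation}
    \chi = s_\lambda + k \sum_{j=0}^{n-1} (-1)^j s_{(n-j,1^j)}
\end{equation}
for an integer $k$. Since $\chi$ is Schur positive, either $k = 0$, or $\lambda = 21$ and
$\chi = s_3 + s_{111}$. In the second case $\tau = 1$ and $[3]_q = 0$, which is excluded.

By~\eqref{equ:skew}, $A_n$ is thus the quotient of $H_n(q)$ by the blocks with more than $N$
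rows. Finally, an automorphism fixes $e$, and the $e_i$ generate the algebras $A_n$.
\end{proof}

\subsection{Towers of parameter zero}
We assume here that $\tau = 0$. We show that the combinatorics of Knuth
moves~\cite{Knu70} is forced, and we then determine the scalars accompanying these moves.

\subsubsection{Weights}

\begin{Lemma} \label{lem:commute}
On $V_{21}$, one has $e_1 + e_2 = 1$. Consequently, all the $e_i$ commute.
\end{Lemma}
\begin{proof}
On $V_{21}$, the idempotents $e_1$ and $e_2$ have rank one and $\tr(e_1 e_2) = 0$. Hence
$e_1 e_2 = 0$ or $e_2 e_1 = 0$. The restrictions of $V_{22}$ to the first three and to the
last three positions are both isomorphic to $V_{21}$. Moreover, $e_1 = e_3$ on $V_{22}$,
since $c^{22}_{2,11} = c^{22}_{11,2} = 0$. Therefore,
\[
    e_1 e_2 |_{V_{21}} = 0 \iff e_2 e_3 |_{V_{22}} = 0
    \iff e_2 e_1 |_{V_{22}} = 0 \iff e_2 e_1 |_{V_{21}} = 0.
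\]
Both products thus vanish on $V_{21}$, and the statement follows.
\end{proof}

The \emph{weight} of a common eigenvector of $e_1, \dots, e_{k-1}$ is the binary word of its
eigenvalues. In degree three, the weight $11$ occurs only in $V_3$, and the weight $00$ only
in $V_{111}$.

\begin{Lemma} \label{lem:weights}
For any path $T = c_1 \dots c_k$, one has $e_i v_T = v_T$ if $c_i < c_{i+1}$, and
$e_i v_T = 0$ otherwise.
\end{Lemma}
\begin{proof}
By locality, it is enough to consider $V_{\lambda/\kappa}$ with $|\lambda/\kappa| = 2$. We
use induction on $|\kappa|$. If $\lambda/\kappa$ is a domino, the statement follows
from~\eqref{equ:skew}. Otherwise, $\lambda/\kappa$ consists of two boxes $a < c$ addable to
$\kappa$, and $e$ has rank one.

Choose a removable box $p$ of $\kappa$ with $a < p < c$. In $V_{\lambda/(\kappa-p)}$, the
plane spanned by $v_{pac}$ and $v_{pca}$ is stable under $e_2$. By induction, $e_1$ acts on
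these two vectors by $0$ and $1$. Since $e_2$ commutes with $e_1$, it is diagonal on this
plane.

Suppose that $e_2$ fixes $v_{pca}$ and kills $v_{pac}$. These vectors then have weights $11$
and $00$. By the Pieri rule, $\lambda/(\kappa-p)$ is both a horizontal and a vertical strip,
so its boxes can be added in any order. On the plane spanned by $v_{apc}$ and $v_{acp}$, the
element $e_1$ is the identity by induction, and $e_2$ has rank one. This plane contains a
second vector of weight $11$. This is impossible, since $V_3$ has multiplicity one in
$V_{\lambda/(\kappa-p)}$.
\end{proof}

\subsubsection{Knuth operators}
Let $\alpha$ be an isomorphism from the line of weight $10$ of $V_{21}$ to its line of weight
$01$, and let $\beta$ be its inverse. Extend both by zero to elements of $A_3$. Set
$t := \alpha + \beta$, and let $t_i$ be the copy of $t$ at positions $i$, $i+1$, and $i+2$.

Both $t_1$ and $t_2$ exchange the two lines of $V_{22}$, which have weights $101$ and $010$.
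On the first line, $t_1$ acts through $\alpha$ and $t_2$ acts through $\beta$. Replacing
$\alpha$ by $z \alpha$ therefore multiplies their ratio by $z^2$. Hence there are exactly two
choices of $t$, opposite to each other, such that
\begin{equation} \label{equ:normal}
    t_1 = t_2 \quad \text{on } V_{22}.
\end{equation}
We call them the \emph{Knuth operators} of $A$, and we fix one of them.

By Lemma~\ref{lem:weights}, in degree four, the weight $010$ occurs only in $V_{22}$ and
$V_{211}$, and the weight $101$ only in $V_{22}$ and $V_{31}$. The weights $110$ and $011$
occur only in $V_{31}$. It follows that in any $A_4$-module,
\begin{equation} \label{equ:double}
    \text{if $v$ has weight $010$ and $t_1 v$ has weight $101$, then } t_2 v = t_1 v.
\end{equation}
Indeed, $t_1^2 v = v$, so $v$ and $t_1 v$ generate the same submodule. This submodule is
therefore a sum of copies of $V_{22}$.

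If the factor $c_i c_{i+1} c_{i+2}$ of a path $T$ is not monotone, its smallest and largest
letters are adjacent. The \emph{Knuth move} $k_i$ exchanges them and produces a path
$k_i(T)$. If this factor is monotone, then $t_i v_T = 0$.

\begin{Lemma} \label{lem:monomial}
Whenever $k_i(T)$ is defined, $t_i v_T$ is a nonzero multiple of $v_{k_i(T)}$.
\end{Lemma}
\begin{proof}
By locality, we consider $V_{\lambda/\kappa}$ with $|\lambda/\kappa| = 3$, and we use
induction on $|\kappa|$. The operator $t$ exchanges the weight spaces $10$ and $01$
involutively. There is nothing to prove if they have dimension at most one. Otherwise,
$\lambda/\kappa$ consists of three boxes $a < b < c$ addable to $\kappa$. We must show that
$t v_{acb} \in \K v_{cab}$ and $t v_{bca} \in \K v_{bac}$.

Choose a removable box $p$ of $\kappa$ with $a < p < b$, and work in
$V_{\lambda/(\kappa-p)}$. The induction hypothesis applies to $t_1$. First, $v_{pacb}$ has
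weight $010$, and $t_1 v_{pacb}$ is a multiple of $v_{pcab}$, of weight $101$.
By~\eqref{equ:double}, $t_2 v_{pacb}$ is a multiple of $v_{pcab}$. This is the first claim.

Next, $v_{pbca}$ has weight $110$, so it lies in the isotypic component of $V_{31}$. The same
holds for $t_2 v_{pbca}$, which is a combination of $v_{pcab}$ and $v_{pbac}$. We have just
seen that $v_{pcab}$ lies in the isotypic component of $V_{22}$. The vector $v_{pbac}$ is a
multiple of $t_1 v_{pabc}$, and $v_{pabc}$ has weight $011$, so $v_{pbac}$ lies in the
component of $V_{31}$. Hence $t_2 v_{pbca}$ is a multiple of $v_{pbac}$. This is the second
claim.
\end{proof}

\subsubsection{Squares and cubes}
A Knuth move pushes a path across a square of the Young lattice. The next lemma says that the
accompanying scalar depends only on this square.

\begin{Lemma} \label{lem:squares}
There are scalars $g_\kappa(a,c) = g_\kappa(c,a)^{-1}$, indexed by a partition $\kappa$ and
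two distinct boxes $a$ and $c$ addable to it, with the following property. If $k_i$ replaces a
factor $ac$ of $T$, starting at $\kappa$, by $ca$, then
$t_i v_T = g_\kappa(a,c) \, v_{k_i(T)}$.
\end{Lemma}
\begin{proof}
Assume that $a < c$. The third letter involved in the move lies between $a$ and $c$. It is
either a box $p$ removable from $\kappa$ or a box $b$ addable to $\kappa + a + c$. Write
$t v_{pac} = g_p v_{pca}$ and $t v_{acb} = g'_b v_{cab}$. Applying~\eqref{equ:double} to
$v_{pacb}$ gives $g_p = g'_b$ for all such $p$ and $b$.

There is always at least one $p$. If there are two, then a box addable to $\kappa$ lies
between them and provides a $b$. This box is in a row above that of $a$, so the bound on the
number of rows is respected. All these scalars are thus equal. The case $a > c$ follows since
$t_i^2 v_T = v_T$.
\end{proof}

For three boxes $a < b < c$ addable to $\kappa$, the \emph{holonomy} of the corresponding cube
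is
\begin{equation} \label{equ:cube}
    g_\kappa(a,b) \; g_{\kappa+b}(a,c) \; g_\kappa(b,c) \;
    g_{\kappa+c}(b,a) \; g_\kappa(c,a) \; g_{\kappa+a}(c,b).
\end{equation}
Cubes exist only when $N \geq 3$. We study them with the sequence of fourteen Knuth moves of
Table~\ref{tab:loop}. Let $\Omega \in A_6$ be the product of the corresponding $t_i$, applied
from top to bottom.

\begin{table}[ht]
\[
\begin{array}{r|c|c|c|r}
\text{Row} & \text{Move} & \text{First loop} & \text{Second loop} & \text{Signed position} \\
\hline
0  &     & w\,y\,c\,x\,b\,a & 146253 &    \\
1  & k_4 & w\,y\,c\,x\,a\,b & 146523 & +4 \\
2  & k_2 & w\,y\,x\,c\,a\,b & 164523 & +2 \\
3  & k_3 & w\,y\,x\,a\,c\,b & 164253 & -4 \\
4  & k_1 & w\,x\,y\,a\,c\,b & 614253 & +1 \\
5  & k_2 & w\,x\,a\,y\,c\,b & 641253 & +2 \\
6  & k_4 & w\,x\,a\,y\,b\,c & 641523 & +4 \\
7  & k_2 & w\,x\,y\,a\,b\,c & 645123 & +3 \\
8  & k_1 & w\,y\,x\,a\,b\,c & 465123 & -1 \\
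9  & k_3 & w\,y\,x\,b\,a\,c & 461523 & -3 \\
10 & k_4 & w\,y\,x\,b\,c\,a & 461253 & -4 \\
11 & k_1 & w\,x\,y\,b\,c\,a & 416253 & -2 \\
12 & k_3 & w\,x\,y\,c\,b\,a & 412653 & -3 \\
13 & k_1 & w\,y\,x\,c\,b\,a & 142653 & -1 \\
14 & k_2 & w\,y\,c\,x\,b\,a & 146253 & +3
\end{array}
\]
\caption{Two loops of Knuth moves. In the first, $a < x < b < y < c$ and $x < w < y$. The last
column shows $+j$ (resp.\ $-j$) when the move exchanges the letters at positions $j$ and $j+1$
in the second loop and these were increasing (resp.\ decreasing).}
\label{tab:loop}
\end{table}

\begin{Lemma} \label{lem:cubes}
If $N \geq 3$, all cubes have the same holonomy $\delta$. It is the eigenvalue of $\Omega$ on
the line of weight $11010$ of $V_{321}$.
\end{Lemma}
\begin{proof}
Given a cube, choose removable boxes $x$ and $y$ of $\kappa$ with $a < x < b < y < c$. Then
choose a removable box $w$ of $\kappa - x - y$ with $x < w < y$. The first loop of
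Table~\ref{tab:loop} consists of paths from $\kappa - x - y - w$ to $\kappa + a + b + c$. Let
$v$ be the vector of row $0$. By Lemma~\ref{lem:squares}, the scalars of rows $2$ and $14$,
of rows $4$ and $8$, of rows $5$ and $7$, and of rows $11$ and $13$ cancel. The six other
scalars are the factors of~\eqref{equ:cube}. Hence $\Omega$ multiplies $v$ by the holonomy of
the cube.

The vector $v$ has weight $11010$, so it is fixed by $e_1 e_2 e_4$, the projection onto
$L_3 \otimes L_2 \otimes L_1$. The rank of this projection on $V_\nu$ is the Kostka number
$K_{\nu,321}$. It is zero unless $\nu$ dominates $321$, and it is $1$ for $\nu = 321$. The
vector of row $6$ has weight $00101$. Similarly, this weight occurs in $V_\nu$ only if the
conjugate of $\nu$ dominates $321$, that is, only if $321$ dominates $\nu$.

These two vectors generate the same submodule, which is therefore a sum of copies of
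$V_{321}$. The weight space $11010$ of $V_{321}$ is a line. The case $\kappa = 21$ shows that
$\Omega$ acts on this line by a scalar $\delta$. Hence $\Omega v = \delta v$ for every cube.
\end{proof}

Since $\Omega$ has an even number of factors, $\delta$ does not depend on the choice of the
Knuth operator. It is thus an invariant of $A$. When $N = 2$, we set $\delta := 1$.

\begin{Lemma} \label{lem:gauge}
The morphisms $\iota_{\lambda,\mu}$ can be chosen so that
$g_\kappa(a,c) = \delta^{-|\kappa|}$ whenever $a < c$. Moreover, $\delta = \pm 1$.
\end{Lemma}
\begin{proof}
Let $g^0$ denote the announced values. Substituting $g^0$ in~\eqref{equ:cube} gives $\delta$.
We choose the $\iota_{\lambda,\mu}$ by induction on $|\lambda|$, so that $g = g^0$ on all
squares with top $\lambda$. For two distinct removable boxes $a$ and $c$ of $\lambda$, set
\[
    h(a,c) := g_{\lambda-a-c}(a,c) \, / \, g^0_{\lambda-a-c}(a,c).
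\]
We have $h(a,c) h(c,a) = 1$. For three removable boxes, Lemma~\ref{lem:cubes} and the
induction hypothesis give $h(a,c) h(c,b) h(b,a) = 1$. Therefore, there are nonzero scalars
$z_a$ such that $h(a,c) = z_a / z_c$. Multiplying each $\iota_{\lambda,\lambda-a}$ by $z_a$
multiplies $g_{\lambda-a-c}(a,c)$ by $z_c / z_a$. This proves the first statement.

Now let $N \geq 3$. Number the boxes of the skew shape $653/53$ from $1$ to $6$ by increasing
content. The second loop of Table~\ref{tab:loop} consists of paths of this shape. Its rows $0$
and $6$ have weights $11010$ and $00101$. As in the proof of Lemma~\ref{lem:cubes}, $\Omega$
multiplies $v_{146253}$ by $\delta$.

On the other hand, a move of signed position $\pm j$ contributes the scalar
$\delta^{\mp(7+j)}$. There are seven moves of each sign, and the signed positions sum to $1$.
Hence $\Omega$ multiplies $v_{146253}$ by $\delta^{-1}$, and $\delta^2 = 1$.
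\end{proof}

\subsubsection{Uniqueness}

\begin{Proposition} \label{prop:unique}
Let $A$ and $A'$ be Young towers of height $N$ and parameter zero, with the same invariant
$\delta$. Let $t$ and $t'$ be Knuth operators of $A$ and $A'$. There is a unique isomorphism
$A \to A'$ sending $t$ to $t'$. In particular, $A$ has exactly one nontrivial automorphism
$\theta$, and $\theta(t) = -t$.
\end{Proposition}
\begin{proof}
Let us show by induction that the subalgebra $B_n$ generated by the $e_i$ and the $t_i$ is
$A_n$. This is clear for $n \leq 2$. Let $n \geq 3$ and $|\lambda| = n$. Over
$B_{n-1} = A_{n-1}$, the module $V_\lambda$ is the sum of the pairwise nonisomorphic simple
modules $V_{\lambda-c}$. For two removable boxes $a$ and $c$ of $\lambda$, there is a path
ending in $pac$ with $p$ between $a$ and $c$. The operator $t_{n-2}$ sends its vector to a
nonzero multiple of the vector of a path ending in $pca$. Hence $V_\lambda$ is simple over
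$B_n$.

A partition of size at least $3$ is determined by the set of partitions it covers. The
$B_n$-modules $V_\lambda$ are thus pairwise nonisomorphic, and $B_n = A_n$ by the density
theorem.

By Lemmas~\ref{lem:weights}, \ref{lem:squares}, and~\ref{lem:gauge}, the generators of $A_n$
and of $A'_n$ have the same matrices on each $V_\lambda$, in suitable bases. This gives
isomorphisms $A_n \to A'_n$ which preserve labels and send $e_i$ to $e'_i$ and $t_i$ to
$t'_i$. They commute with the products of the towers, since they do so on generators.
Finally, every isomorphism preserves $e$ and sends a Knuth operator to a Knuth operator.
\end{proof}

\subsection{Crystal towers}
It remains to show that both values of $\delta$ occur.

\subsubsection{Linearized crystals}
Let $B$ be the crystal of the vector representation of $\mathfrak{gl}_N$. The connected
components of $B^{\otimes n}$ are isomorphic to the crystals $B(\lambda)$. These are pairwise
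nonisomorphic and have no nontrivial automorphism. Their tensor products decompose by the
Littlewood--Richardson rule~\cite{KN94,BS17}.

Any isomorphism between two components of $B^{\otimes n}$, extended by zero, is a linear
operator on the span of $B^{\otimes n}$. These operators span a semisimple algebra. The tensor
product of two of them is a sum of operators of the same kind. We obtain in this way a Young
tower $\Cr^+_N$.

In this tower $e_1$ and $e_2$ commute, so $\tau \in \{0, 1\}$. The value $1$ is excluded by
Proposition~\ref{prop:hecke}. Let $t$ be the sum of the two isomorphisms between the two
components of type $21$ of $B^{\otimes 3}$. An isomorphism between two given components is
unique. Hence $t$ satisfies~\eqref{equ:normal}, and $\delta = 1$.

\subsubsection{Signed crystals}
Let $\Cr^-_N$ have the same algebras as $\Cr^+_N$, with the product
\begin{equation} \label{equ:twist}
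    a \otimes^- b := a \otimes \theta^m(b), \qquad \text{where $a$ has degree $m$}.
\end{equation}
This product is associative since $\theta$ is an automorphism of towers. As $\theta$ preserves
labels, $\Cr^-_N$ is a Young tower. Its $e_i$ are those of $\Cr^+_N$, so its parameter is zero.

Let $z^2 = -1$ and $t^- := z \alpha + z^{-1} \beta$. In $\Cr^-_N$, the copy of $t^-$ starting
at position $i$ is $(-1)^{i-1} (z \alpha_i + z^{-1} \beta_i)$, where $\alpha_i$ and $\beta_i$
are taken in $\Cr^+_N$. Since $z = -z^{-1}$, the element $t^-$ satisfies~\eqref{equ:normal}.

In Table~\ref{tab:loop}, the seven moves of rows $1$ to $6$ and $11$ use $\alpha$, and the
seven others use $\beta$. The powers of $z$ therefore cancel. Exactly seven moves have an even
index. Hence $\delta = -1$ for $\Cr^-_N$ when $N \geq 3$.

\subsubsection{The classification}

\begin{Theorem} \label{thm:young}
For $N \in \{2, 3, \dots, \infty\}$, every categorification of $\Lambda_N$ is equivalent to
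the category of one of the towers
\[
    \He_N(q) \ \text{with $q$ admissible}, \qquad \Cr^+_N, \qquad \Cr^-_N.
\]
The only isomorphisms between these towers are $\He_N(q) \simeq \He_N(q^{-1})$ and
$\Cr^+_2 \simeq \Cr^-_2$.
\end{Theorem}
\begin{proof}
The parameter is an invariant, and when it is nonzero it determines $q$ up to inversion. This
case is Proposition~\ref{prop:hecke}. When it is zero, Proposition~\ref{prop:unique} says that
$\delta$ is a complete invariant. By Lemma~\ref{lem:gauge} and the two constructions above,
its values are exactly $1$ and $-1$ for $N \geq 3$.
\end{proof}

We omit the index $N$ when $N = \infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of semisimple Hopf towers} \label{sec:hopf}
We now determine all the ways to assemble several Young towers. This lifts the theorem of
Zelevinsky from Hopf algebras to categories.

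\subsection{Twisted products}

\subsubsection{Invariants}
Let $\Cat$ be a categorification of $\Lambda^{\otimes I}$. For $i \in I$, let $X_i$ be the
object labeled by $s_1$ in the factor $i$. The algebras $\End(X_i^n)$ form a Young tower $A^i$
of infinite height. For $i \neq j$, the objects $X_i \otimes X_j$ and $X_j \otimes X_i$ are
simple and isomorphic. Choose mutually inverse isomorphisms between them, called
\emph{crossings}.

By the fusion rules, tensoring with $\id_{X_j}$ identifies $A^i_n$ both with
$\End(X_j \otimes X_i^n)$ and with $\End(X_i^n \otimes X_j)$. Moving $X_j$ across $X_i^n$ by
crossings therefore induces an automorphism of $A^i_n$. These maps commute with the product of
the tower and preserve labels, so they form an automorphism of $A^i$. By
Propositions~\ref{prop:hecke} and~\ref{prop:unique}, it is $\theta^{\varepsilon_{ij}}$ with
$\varepsilon_{ij} \in \Z/2\Z$. By convention, $\theta = \id$ and $\varepsilon_{ij} = 0$ when
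$A^i$ is a Hecke tower.

For distinct $i$, $j$, and $k$, apply six crossings to $X_i \otimes X_j \otimes X_k$,
alternately at the first two and at the last two positions. The result is an automorphism of a
simple object, hence a scalar $y(i,j,k) \in \K^\times$. The function $y$ is
\emph{alternating}: exchanging two arguments inverts its value. Neither $\varepsilon$ nor $y$
depends on the choice of the crossings.

\subsubsection{Completeness of the invariants}

\begin{Theorem} \label{thm:products}
The equivalence classes of categorifications of $\Lambda^{\otimes I}$ are in bijection with
the following data:
\begin{enumerate}
\item for each $i \in I$, a tower $A^i$ among $\Cr^+$, $\Cr^-$, and the $\He(q)$, where $q$ is
admissible and taken up to inversion;
\item for each $i$ such that $A^i = \Cr^\pm$ and each $j \neq i$, an element
$\varepsilon_{ij} \in \Z/2\Z$;
\item an alternating function $y$ from the triples of distinct elements of $I$ to
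$\K^\times$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Fix a total order on $I$. We first show that the data determine $\Cat$. It is enough to
consider the objects $X_u$, where $u$ is a word on $I$. Let $\bar u$ be the weakly increasing
rearrangement of $u$. Fix, independently of $\Cat$, a sequence of exchanges of adjacent
decreasing letters leading from $u$ to $\bar u$. Let $\sigma_u : X_u \to X_{\bar u}$ be the
corresponding product of crossings.

By the fusion rules, $\Hom(X_u, X_{u'}) = 0$ unless $\bar u = \overline{u'}$. In that case,
its elements are uniquely written as $\sigma_{u'}^{-1} a \sigma_u$ with
\[
    a \in \End(X_{\bar u}) = \bigotimes_i A^i_{n_i},
\]
where $n_i$ is the multiplicity of $i$ in $u$. Composition is thus determined by the $A^i$.

The tensor product of two such morphisms is
\begin{equation} \label{equ:tensor}
    (\sigma_{u'} \otimes \sigma_{v'})^{-1} (a \otimes b) (\sigma_u \otimes \sigma_v).
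\end{equation}
The morphisms $\sigma_{uv}$ and $\sigma_{\bar u \bar v} (\sigma_u \otimes \sigma_v)$ come from
two reduced words of the same permutation, which never exchanges equal letters. These reduced
words are related by commutations and braid moves. A commutation does not change the morphism.
A braid move involves three distinct letters and multiplies it by a value of $y$. Hence the
two morphisms differ by a scalar determined by $y$.

Moreover, conjugating $a \otimes b$ by $\sigma_{\bar u \bar v}$ regroups the tensor factors.
It applies $\theta^{\varepsilon_{ij}}$ to a factor from $A^i$ once for each letter $j$ that
this factor crosses. Therefore, the expression of~\eqref{equ:tensor} in the form
$\sigma_{u'v'}^{-1} c \, \sigma_{uv}$ is determined by the data. Two categorifications with
the same data are thus equivalent.

Conversely, let the data be given. Consider the category whose objects are the finitely
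supported $\mathbf{n} \in \N^I$, with $\End(\mathbf{n}) = \bigotimes_i A^i_{n_i}$ and no
nonzero morphism between distinct objects. The tensor product of objects is their sum. The
tensor product of $\bigotimes_i a_i \in \End(\mathbf{m})$ and
$\bigotimes_i b_i \in \End(\mathbf{n})$ has as its $i$-th factor
\[
    a_i \otimes \theta^{\sum_{j \neq i} \varepsilon_{ij} m_j}(b_i) \in A^i_{m_i + n_i}.
\]
This operation is associative. As associator for $(\mathbf{l}, \mathbf{m}, \mathbf{n})$, take
the scalar $\prod_{i<j<k} z_{ijk}^{l_i m_j n_k}$, where the $z_{ijk} \in \K^\times$ are
arbitrary. It is multiplicative in each argument, so the pentagon axiom holds.

After adding direct sums and images of idempotents, we obtain a categorification with the
prescribed $A^i$ and $\varepsilon_{ij}$. Identity morphisms can serve as crossings. For
$i<j<k$, the loop defining $y(i,j,k)$ uses one associator for each ordering of $\{i,j,k\}$,
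and only the increasing ordering contributes. Thus $y(i,j,k) = z_{ijk}^{\pm 1}$, and every $y$
is obtained.
\end{proof}

\subsection{Hopf towers}

\begin{Theorem} \label{thm:hopf}
The isomorphism classes of semisimple Hopf towers are in bijection with the data consisting
of a finite set $I$, positive integers $(m_i)_{i \in I}$, and the data of
Theorem~\ref{thm:products}, up to bijections of $I$. The tower attached to these data is
\[
    A_n = \End\left(X^n\right), \qquad X := \bigoplus_{i \in I} X_i^{\oplus m_i}.
\]
In particular, the semisimple Hopf towers with $\dim A_1 = 1$ are the $\He(q)$, $\Cr^+$, and
$\Cr^-$.
\end{Theorem}
\begin{proof}
By Section~\ref{subsubsec:zelevinsky}, a semisimple Hopf tower has this form, where the $m_i$
are the dimensions of the simple $A_1$-modules. Conversely, for a tower of this form,
induction is the product of $\Lambda^{\otimes I}$ and restriction is its adjoint. It is
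therefore a Hopf tower.

By Theorem~\ref{thm:products}, it remains to check that the data do not change when the
partitions are conjugated in one factor. This is clear for $m$, $\varepsilon$, and $y$.
Conjugation replaces $e$ by $1 - e$, which preserves $\tau$. After conjugation, the Knuth
operator of $\Cr^+$ is still a sum of crystal isomorphisms, so $\delta$ is still $1$. Hence
conjugation fixes the class of $\Cr^+$, and consequently that of $\Cr^-$.
\end{proof}

The invariants $\tau$ and $y$ are read in degree $3$, the invariant $\varepsilon$ in degree
$4$, and $\delta$ in degree $6$. A semisimple Hopf tower is therefore determined by its part
of degree at most $6$. This bound is optimal. Indeed, no partition of size at most $5$ has
three removable boxes. The proof of Lemma~\ref{lem:gauge} then allows us to take $g = 1$ up to
that size, so $\Cr^+$ and $\Cr^-$ are isomorphic up to degree $5$.

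%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Categories with the fusion rules of $\SL_N$} \label{sec:sl}
In this section $N \geq 2$ is finite. The representation ring $R(\SL_N)$ is the quotient of
$\Lambda_N$ by the relation $s_{(1^N)} = 1$. We lift this quotient to categories.

\subsection{Closures of Young towers}
Let $A$ be a Young tower of height $N$. Set $D := L_{(1^N)}$, and let $d \in A_N$ be the
projection onto $D$. The objects $D \otimes X$ and $X \otimes D$ are simple and isomorphic.
Any isomorphism $\gamma : D \otimes X \to X \otimes D$ can be iterated into isomorphisms
$\gamma^{(n)} : D \otimes X^n \to X^n \otimes D$. We call $\gamma$ a \emph{closure} of $A$ if
\begin{enumerate}
\item[(C1)] $\gamma^{(n)} (\id_D \otimes a) = (a \otimes \id_D) \gamma^{(n)}$ for all $n$ and
all $a \in A_n$;
\item[(C2)] $\gamma^{(N)}$ restricts to the identity of $D \otimes D$.
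\end{enumerate}
The isomorphism $\gamma$ is unique up to a scalar. Hence (C1) is a condition on $A$ alone.
When it holds, there are exactly $N$ closures, which differ by $N$-th roots of unity.

\begin{Lemma} \label{lem:closure}
The equivalence classes of categorifications of $R(\SL_N)$ are in bijection with the
isomorphism classes of pairs $(A, \gamma)$, where $A$ is a Young tower of height $N$ and
$\gamma$ is a closure of $A$.
\end{Lemma}
\begin{proof}
Let $\Cat$ be a categorification, and let $X$ be labeled by the vector representation.
Distinct partitions of the same size give distinct representations of $\SL_N$. Hence the
algebras $A_n := \End(X^n)$ form a Young tower. Choose $\eta : \mathbf{1} \to X^N$ and
$\pi : X^N \to \mathbf{1}$ such that $\pi \eta = \id$, so that $\eta \pi = d$. The element
\begin{equation} \label{equ:gamma}
    \gamma := (\id_X \otimes \eta)(\pi \otimes \id_X) \in A_{N+1}
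\end{equation}
does not depend on this choice. We have
$\gamma^{(n)} = (\id_{X^n} \otimes \eta)(\pi \otimes \id_{X^n})$, which implies (C1) and (C2).

Let us show that $(A, \gamma)$ determines $\Cat$. The space $\Hom(X^m, X^n)$ vanishes unless
$m \equiv n \pmod N$. If $M = m + kN = n + \ell N$ with $k, \ell \geq 0$, its elements are
uniquely written as
\[
    (\id \otimes \pi^{\otimes \ell}) \, a \, (\id \otimes \eta^{\otimes k}),
    \qquad
    a \in (\id \otimes d^{\otimes \ell}) A_M (\id \otimes d^{\otimes k}).
\]
Replacing $M$ by $M + N$ replaces $a$ by $a \otimes d$. An isomorphism of towers therefore
extends to a fully faithful functor between the subcategories formed by the $X^n$, and this
functor commutes with $\id_X \otimes -$. If the isomorphism preserves $\gamma$, the functor
also commutes with $- \otimes \id_X$. Indeed, all morphisms are composites of elements of the
$A_n$ and of morphisms $\id \otimes \eta$ and $\id \otimes \pi$, and
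\[
    \eta \otimes \id_X = \gamma^{-1} (\id_X \otimes \eta),
    \qquad
    \pi \otimes \id_X = (\id_X \otimes \pi) \gamma.
\]
The functor is thus monoidal, and it extends to an equivalence.

Conversely, let $(A, \gamma)$ be given. We use the usual orbit construction. By (C1), $\gamma$
extends to natural isomorphisms $D \otimes Y \to Y \otimes D$ in the category of $A$, and
these are multiplicative in $Y$. The functor $- \otimes D$ is fully faithful. Keep the same
objects, and take as morphisms from $Y$ to $Z$ the space
\[
    \bigoplus_{\ell \in \Z} \; \varinjlim_k \;
    \Hom\left(Y \otimes D^k, Z \otimes D^{k+\ell}\right),
\]
where the transition maps are $- \otimes \id_D$. To tensor two morphisms, tensor
representatives and move the factors $D$ to the right by $\gamma$. By naturality and (C2), the
result does not depend on the representatives. It is functorial, and it is associative by
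multiplicativity.

In this category, $L_\lambda$ and $L_\mu$ are isomorphic if $\lambda - \mu$ is a multiple of
$(1^N)$, and there is no nonzero morphism between them otherwise. Their endomorphisms are
still the scalars. It is thus a categorification of $R(\SL_N)$, and its associated pair is
$(A, \gamma)$.
\end{proof}

\subsection{The classification without rigidity}

\begin{Theorem} \label{thm:sl}
Up to equivalence, the categorifications of $R(\SL_N)$ are the following.
\begin{enumerate}
\item For each admissible $q$, taken up to inversion, there are $N$ categories with tower
$\He_N(q)$. They are the rigid categories of Kazhdan and Wenzl.
\item If $N$ is odd, there are $N$ categories with tower $\Cr^+_N$.
\item If $N \geq 4$ is even, there are $N/2$ categories with tower $\Cr^+_N$ and $N/2$ with
tower $\Cr^-_N$.
\item If $N = 2$, there is one category with tower $\Cr^+_2$.
\end{enumerate}
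None of the categories of the last three cases is rigid.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:young} and Lemma~\ref{lem:closure}, we must count the closures of each
Young tower up to automorphisms.

The category of representations of $U_v(\mathfrak{sl}_N)$, with $v^2 = q$, has tower
$\He_N(q)$. Thus (C1) holds for this tower. Its $N$ closures are pairwise nonisomorphic by
Proposition~\ref{prop:hecke}. Twisting the associator by the classes of
$H^3(\Z/N\Z, \K^\times)$ preserves the tower and rigidity, and multiplies $\gamma$ by each of
the $N$-th roots of unity~\cite{KW93}. This proves the first case.

The crystal $B(1^N)$ has one element. The flip
$B(1^N) \otimes B^{\otimes n} \to B^{\otimes n} \otimes B(1^N)$ is a natural isomorphism of
crystals, so (C1) holds for $\Cr^+_N$. In $\Cr^-_N$, the morphisms $\gamma^{(n)}$ are the same
up to scalars. However, by~\eqref{equ:twist},
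\[
    d \otimes^- a = d \otimes \theta^N(a), \qquad a \otimes^- d = a \otimes d.
\]
Hence (C1) holds for $\Cr^-_N$ if and only if $N$ is even.

In both towers, $\gamma$ lies in the block $(2,1^{N-1})$. By Lemma~\ref{lem:weights}, the
weights of the corresponding module are the words of length $N$ with exactly one letter $1$,
each with multiplicity one. The element $\gamma$ maps the line of weight $0 \dots 01$ to the
line of weight $10 \dots 0$. It is therefore a multiple of
$t_1 t_2 \cdots t_{N-1} (d \otimes \id_X)$, and
\[
    \theta(\gamma) = (-1)^{N-1} \gamma.
\]
The closures thus form $N$ orbits if $N$ is odd, and $N/2$ orbits if $N$ is even. Since
$\Cr^-_2 \simeq \Cr^+_2$, this gives the stated numbers.

Finally, assume that $\tau = 0$ and that $X$ has a dual. By the fusion rules, this dual is
$L_{(1^{N-1})}$, and the evaluation and coevaluation are multiples of $\pi$ and $\eta$. The
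zigzag identity then forces $(d \otimes \id_X)(\id_X \otimes d)$, or the opposite product, to
be nonzero. Both products equal $(1 - e_1) \cdots (1 - e_N)$. This element is zero by
Lemma~\ref{lem:weights}, since a path from $\emptyset$ with $N+1$ decreasing letters needs
$N+1$ rows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Perspectives and open questions}
Our results say nothing about towers which are not semisimple. For these, the two branching
graphs differ, as do the two graphs that~\cite{Gir21} attaches to an operad, and the path bases
of Section~\ref{sec:prelim} are no longer available. A first question is whether the $0$-Hecke
tower is determined by its Grothendieck groups with their bases.

A second question concerns the other simple Lie types. Our proof uses the alternation of
addable and removable boxes to extend a path backward by a suitable letter. One may look for a
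substitute, and ask whether the representation ring of any simple algebraic group has only
finitely many nonrigid categorifications.

Finally, $\Cr^-$ is obtained here from an automorphism of $\Cr^+$. It would be interesting to
find this tower directly in representation theory.

\begin{thebibliography}{EGNO15}

\bibitem[AS25]{AS25}
M.~Alqady and M.~Stroi\'nski.
A coboundary Temperley--Lieb category for $\mathfrak{sl}_2$-crystals.
Preprint, 2025.

\bibitem[Ass15]{Ass15}
S.~Assaf.
Dual equivalence graphs I: a new paradigm for Schur positivity.
\emph{Forum Math. Sigma}, 3:e12, 2015.

\bibitem[BLL12]{BLL12}
N.~Bergeron, T.~Lam, and H.~Li.
Combinatorial Hopf algebras and towers of algebras: dimension, quantization and functoriality.
\emph{Algebr. Represent. Theory}, 15:675--696, 2012. arXiv:0903.1381.

\bibitem[BS17]{BS17}
D.~Bump and A.~Schilling.
\emph{Crystal Bases: Representations and Combinatorics}.
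World Scientific, 2017.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\emph{Tensor Categories}.
American Mathematical Society, 2015.

\bibitem[EP24]{EP24}
P.~Etingof and D.~Penneys.
Rigidity of non-negligible objects of moderate growth in semisimple braided categories.
Preprint, 2024.

\bibitem[Fom94]{Fom94}
S.~Fomin.
Duality of graded graphs.
\emph{J. Algebraic Combin.}, 3(4):357--404, 1994.

\bibitem[Gir21]{Gir21}
S.~Giraudo.
Duality of graded graphs through operads.
\emph{Ann. Comb.}, 25, 2021. arXiv:2004.12230.

\bibitem[GP00]{GP00}
M.~Geck and G.~Pfeiffer.
\emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}.
Oxford University Press, 2000.

\bibitem[HK06]{HK06}
A.~Henriques and J.~Kamnitzer.
Crystals and coboundary categories.
\emph{Duke Math. J.}, 132(2):191--216, 2006.

\bibitem[KN94]{KN94}
M.~Kashiwara and T.~Nakashima.
Crystal graphs for representations of the $q$-analogue of classical Lie algebras.
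\emph{J. Algebra}, 165(2):295--345, 1994.

\bibitem[Knu70]{Knu70}
D.~E. Knuth.
Permutations, matrices, and generalized Young tableaux.
\emph{Pacific J. Math.}, 34:709--727, 1970.

\bibitem[KW93]{KW93}
D.~Kazhdan and H.~Wenzl.
Reconstructing monoidal categories.
\emph{Adv. Soviet Math.}, 16(2):111--136, 1993.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[Sta88]{Sta88}
R.~P. Stanley.
Differential posets.
\emph{J. Amer. Math. Soc.}, 1(4):919--961, 1988.

\bibitem[Wen87]{Wen87}
H.~Wenzl.
On sequences of projections.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 9(1):5--9, 1987.

\bibitem[Zel81]{Zel81}
A.~V. Zelevinsky.
\emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}.
Lecture Notes in Mathematics 869, Springer, 1981.

\end{thebibliography}

\end{document}
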